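\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\Sn}{\mathcal S(n)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ga}{G\aa rding}
\newcommand{\Sec}[1]{\vskip.3in\centerline{\bf #1}\nobreak\medskip}
\newcommand{\Head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\Bib}[1]{\par\smallskip\noindent[#1]\ }

\begin{document}

\title[A SHORT PROOF OF DETERMINANT MAJORIZATION]
{A SHORT PROOF OF DETERMINANT MAJORIZATION FOR NONLINEAR OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip
Harvey and Lawson showed that an $I$-central \Ga-Dirichlet polynomial $\g$ of
degree $N$ on the symmetric $n\times n$ matrices satisfies
\[
\g(A)^{1/N}\ \ge\ \g(I)^{1/N}(\det A)^{1/n}\qquad\text{for } A>0 .
\]
We give a short proof directly from the definitions. The ordered \Ga\
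eigenvalues $\lambda_j$ are monotone, so a tangent line to the logarithm gives
$\lambda_j(\log A)\le\log\lambda_j(A)$. The theorem is the sum of these $N$
inequalities.

\Sec{1.\ Introduction.}

The subject of this note is an inequality that bounds a large class of fully
nonlinear elliptic operators from below by the Monge-Amp\`ere operator. The
operators have the form $u\mapsto\g(D^2u)$, where $\g$ is a polynomial on the
space $\Sn$ of real symmetric $n\times n$ matrices. We give $\Sn$ the inner
product $\tr(AB)$, and write $A\le B$ (or $A<B$) when $B-A$ is positive
semidefinite (or positive definite).

\Head{Definition 1.1.}
A real polynomial $\g$ on $\Sn$, homogeneous of degree $N\ge1$, is
{\bf \Ga-Dirichlet} if

(1)\ \ all roots of $t\mapsto\g(A+tI)$ are real, for every $A\in\Sn$, and

(2)\ \ $\g(A)>0$ whenever $A>0$.

\smallskip\noindent
The positive definite matrices form a connected set containing $I$. So (2) is
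the same as the usual requirement that they lie in the {\bf \Ga\ cone}
$\Gamma$, the component of $I$ in $\{\g>0\}$.

\Head{Definition 1.2.}
The polynomial $\g$ is {\bf $I$-central}, or satisfies the
{\bf Central Ray Hypothesis}, if its gradient at $I$ is $kI$ for a constant
$k>0$.

\medskip
Determinant majorization is a structural hypothesis in the $L^\infty$ estimates
of Guo, Phong and Tong [GPT] and in the regularity theory of Abja and Olive
[AO]. Harvey and Lawson verified it for invariant operators in [HL$_2$], and
then proved the following general result [HL$_3$, Theorem 1.3]. Our aim is a
simpler proof of it.

\Head{THE MAIN THEOREM 1.3 (Harvey-Lawson).}
{\sl Every $I$-central \Ga-Dirichlet polynomial $\g$ of degree $N$ on $\Sn$
satisfies}
\[
\g(A)^{1/N}\ \ge\ \g(I)^{1/N}(\det A)^{1/n}\qquad\text{for all } A>0 .
\tag{1.1}
\]

\Head{Note 1.4.}
The proof in [HL$_3$] restricts $\g$ to the matrices that are diagonal in a
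given orthonormal basis, and then combines three results.

(i)\ \ \Ga's theorem [Ga] that $\g$ is hyperbolic in every direction of
$\Gamma$, with the same cone. This is quoted.

(ii)\ \ The coefficients of the restriction are non-negative (see also [COSW]).
This is deduced from (i) by repeated differentiation, interlacing of roots, and
a passage to the boundary of the orthant.

(iii)\ \ An inequality for polynomials with non-negative coefficients, quoted
from [HL$_2$, Basic Lemma 2.1] (see also Gurvits [Gu]).

\smallskip\noindent
Pham [Ph] extended the theorem to Euclidean Jordan algebras using the same
three results. Fang, Ma and Wu [FMW] determined, for a wider class of
polynomials on Hermitian matrices, when such an inequality holds with some
positive constant. One of their criteria involves the Newton polytopes of the
diagonal restrictions.

The proof below uses none of (i), (ii), (iii), and it does not restrict $\g$ or
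expand it in monomials. It has a single lemma, which is proved in full. What it
takes for granted is the spectral theorem and the fact that a polynomial in one
variable has complex roots depending continuously on its coefficients.

\Head{Note 1.5.}
The statement of that lemma, the monotonicity of the eigenvalues, is a known
part of \Ga's theory (see [Ga], [HL$_1$]). We prove it by the classical count
of arguments that underlies the Hermite-Biehler theorem (see [RS]). Theorem 2.2
has a precedent in matrix analysis. When $\g(A)=\det\Phi(A)$ for a unital
positive linear map $\Phi$, it is an eigenvalue form of Jensen's inequality; see
Brown and Kosaki [BK], Antezana, Massey and Stojanoff [AMS], and Bourin and Lee
[BL]. The contribution of this note is the observation that this eigenvalue
inequality follows from monotonicity alone, for every \Ga-Dirichlet polynomial,
and that its sum over $j$ is (1.1).

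\Sec{2.\ The Proof.}

We first show that the eigenvalues of $\g$ are monotone, and then apply this to
a tangent line of the logarithm. The Central Ray Hypothesis enters only at the
end.

Let $\g$ be \Ga-Dirichlet. The {\bf \Ga\ eigenvalues} of $A\in\Sn$ are the real
numbers $\lambda_1(A)\le\dots\le\lambda_N(A)$ defined by
\[
\g(A+zI)\ =\ \g(I)\prod_{j=1}^N\bigl(\lambda_j(A)+z\bigr),\qquad z\in\C .
\tag{2.1}
\]
They are continuous in $A$, and by homogeneity
\[
\lambda_j(aA+bI)\ =\ a\lambda_j(A)+b\qquad\text{for } a>0,\ b\in\R .
\tag{2.2}
\]
Since $\g$ vanishes at $A-\lambda_j(A)I$, this matrix is neither positive nor
negative definite. In other words,
\[
\min\operatorname{spec}A\ \le\ \lambda_j(A)\ \le\ \max\operatorname{spec}A ,
\tag{2.3}
\]
where $\operatorname{spec}A$ is the set of ordinary eigenvalues of $A$.

\Head{Lemma 2.1.}
{\sl If $A\le B$, then $\lambda_j(A)\le\lambda_j(B)$ for every $j$.}

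\Head{Proof.}
Replacing $B$ by $B+\epsilon I$ and letting $\epsilon\downarrow0$, we may assume
that $P=B-A>0$. Fix $z$ with $\operatorname{Im}z>0$. For $t\in\R$ put
\[
q(t)=\g(A+tP+zI),\qquad
\theta(t)=\sum_{j=1}^N\arg\bigl(\lambda_j(A+tP)+z\bigr),
\]
with each argument in $(0,\pi)$. By (2.1), the polynomial $q$ has no real root
and $\theta$ is a continuous argument of $q$. By (2.3),
$\lambda_j(A+tP)\to\pm\infty$ as $t\to\pm\infty$. Hence $\theta(-\infty)=N\pi$
and $\theta(+\infty)=0$.

On the other hand, $q$ is a constant times a product of at most $N$ factors
$t-w$ with $w\notin\R$. As $t$ runs over $\R$, the argument of each factor is
monotone and changes by $\pi$ or $-\pi$. These changes add up to $-N\pi$, so all
of the arguments decrease. Therefore $\theta(1)\le\theta(0)$.

Now let $z\to-s$, where $s\in\R$ is not a \Ga\ eigenvalue of $A$ or $B$. Then
$\arg(\lambda+z)$ tends to $\pi$ if $\lambda<s$ and to $0$ if $\lambda>s$, so
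\[
\#\{i:\lambda_i(B)<s\}\ \le\ \#\{i:\lambda_i(A)<s\}.
\]
If we had $\lambda_j(B)<\lambda_j(A)$, such an $s$ between the two would make
the left side at least $j$ and the right side at most $j-1$.\qed

\Head{THEOREM 2.2.}
{\sl If $\g$ is \Ga-Dirichlet and $A>0$, then}
\[
\lambda_j(\log A)\ \le\ \log\lambda_j(A),\qquad j=1,\dots,N .
\tag{2.4}
\]

\Head{Proof.}
Let $s=\lambda_j(A)$, which is positive by (2.3). The inequality
$\log x\le x/s+\log s-1$, applied to the ordinary eigenvalues of $A$, gives
\[
\log A\ \le\ \tfrac1s A+(\log s-1)I .
\]
By Lemma 2.1 and (2.2),
$\lambda_j(\log A)\le\lambda_j(A)/s+\log s-1=\log s$.\qed

\Head{Proof of the MAIN THEOREM 1.3.}
By (2.1) and homogeneity, $\g(I+tB)=\g(I)\prod_j(1+t\lambda_j(B))$. Since $\g$
is $I$-central, the derivative at $t=0$ gives
$k\tr B=\g(I)\sum_j\lambda_j(B)$. The case $B=I$ shows that $kn=N\g(I)$, so
\[
\frac1n\tr B\ =\ \frac1N\sum_{j=1}^N\lambda_j(B)\qquad\text{for all } B\in\Sn .
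\tag{2.5}
\]
Take $B=\log A$, apply (2.4), and then use (2.1) with $z=0$:
\[
\frac1n\log\det A\ =\ \frac1N\sum_{j=1}^N\lambda_j(\log A)
\ \le\ \frac1N\sum_{j=1}^N\log\lambda_j(A)
\ =\ \frac1N\log\frac{\g(A)}{\g(I)} .
\]
This is (1.1).\qed

\Sec{3.\ Consequences and Examples.}

The same argument applies to other concave functions, and this identifies the
cases of equality in (1.1). For stable polynomials of degree $n$ on $\R^n$,
part (1) below is a form of a theorem of Br\"and\'en recorded by Gurvits and
Leake [GL, Theorem 6.1].

\Head{Proposition 3.1.}
{\sl Let $\g$ be an $I$-central \Ga-Dirichlet polynomial of degree $N$, and let
$A\in\Sn$.

{\rm(1)}\ \ If $f$ is concave and $C^1$ on an open interval containing
$\operatorname{spec}A$, then
\[
\frac1n\tr f(A)\ \le\ \frac1N\sum_{j=1}^N f(\lambda_j(A)).
\tag{3.1}
\]

{\rm(2)}\ \ For $A>0$, equality holds in {\rm(1.1)} if and only if}
\[
\bigl(\g(A+tI)/\g(I)\bigr)^n\ =\ \det(A+tI)^N\qquad\text{for all } t\in\R .
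\tag{3.2}
\]

\Head{Proof of Proposition 3.1 (1).}
By (2.5), adding $cx$ to $f(x)$ changes both sides of (3.1) by the same amount.
So we may assume that $f'>0$ on the convex hull $J$ of $\operatorname{spec}A$.
For $s=\lambda_j(A)\in J$, concavity gives $f(A)\le f(s)I+f'(s)(A-sI)$. Hence
$\lambda_j(f(A))\le f(\lambda_j(A))$ by Lemma 2.1 and (2.2). Now sum over $j$
and use (2.5).\qed

\Head{Proof of Proposition 3.1 (2).}
Setting $t=0$ in (3.2) gives equality in (1.1). Conversely, suppose that
equality holds, so that (3.1) is an equality for $f=\log$. For each integer
$m\ge1$ and all small $\epsilon>0$, both functions $\log x\pm\epsilon x^m$ are
concave near $J$. Applying (3.1) to them gives
\[
N\tr A^m\ =\ n\sum_{j=1}^N\lambda_j(A)^m .
\]
Thus the two sides of (3.2) are monic polynomials of degree $nN$ whose roots
have the same power sums. By Newton's identities they coincide.\qed

\Head{Remark 3.2. (The scope of the method)}
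The argument needs real eigenvalues, and so it uses hyperbolicity in an
essential way. The coefficient method also covers certain non-hyperbolic
polynomials, which lie outside the Main Theorem; see
[HL$_3$, Theorem 2.3 and Remark 3.3].

\Head{Example 3.3. (Hadamard's inequality)}
The polynomial $\g(A)=a_{11}\cdots a_{nn}$ is $I$-central and \Ga-Dirichlet, and
its \Ga\ eigenvalues are the diagonal entries in increasing order. Here (1.1)
reads $a_{11}\cdots a_{nn}\ge\det A$. By (3.2), equality forces
$\sum_j a_{jj}^2=\tr A^2$, which means that $A$ is diagonal.

\Head{Example 3.4. (Degree prime to the dimension)}
Let $\g$ be as in Proposition 3.1, with $\gcd(N,n)=1$. If equality holds in
(1.1) and $A$ has an ordinary eigenvalue of multiplicity $r$, then $n$ divides
$rN$ by (3.2), and so $r=n$. Thus (1.1) is strict unless $A$ is a multiple of
$I$.

\Sec{Bibliography}

\Bib{AO} S. Abja and G. Olive, {\sl Local regularity for concave homogeneous
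complex degenerate elliptic equations dominating the Monge-Amp\`ere equation},
Ann.\ Mat.\ Pura Appl.\ (4) {\bf 201} (2022), 561--587.

\Bib{AMS} J. Antezana, P. Massey and D. Stojanoff, {\sl Jensen's inequality and
majorization}, arXiv:math/0411442.

\Bib{BL} J.-C. Bourin and E.-Y. Lee, {\sl Unitary orbits of Hermitian operators
with convex or concave functions}, arXiv:1109.2384.

\Bib{BK} L. G. Brown and H. Kosaki, {\sl Jensen's inequality in semi-finite von
Neumann algebras}, J. Operator Theory {\bf 23} (1990), 3--19.

\Bib{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner,
{\sl Homogeneous multivariate polynomials with the half-plane property},
Adv.\ in Appl.\ Math.\ {\bf 32} (2004), 88--187.

\Bib{FMW} H. Fang, B. Ma and J. Wu, {\sl Determinantal capacity and $L^\infty$
estimates}, arXiv:2609.24078.

\Bib{Ga} L. G\aa rding, {\sl An inequality for hyperbolic polynomials},
J. Math.\ Mech.\ {\bf 8} (1959), 957--965.

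\Bib{GPT} B. Guo, D. H. Phong and F. Tong, {\sl On $L^\infty$ estimates for
complex Monge-Amp\`ere equations}, Ann.\ of Math.\ (2) {\bf 198} (2023),
393--418.

\Bib{Gu} L. Gurvits, {\sl Van der Waerden/Schrijver-Valiant like conjectures and
stable (aka hyperbolic) homogeneous polynomials: one theorem for all},
Electron.\ J. Combin.\ {\bf 15} (2008), Research Paper 66.

\Bib{GL} L. Gurvits and J. Leake, {\sl Capacity lower bounds via
productization}, arXiv:2007.08390.

\Bib{HL$_1$} F. R. Harvey and H. B. Lawson, Jr., {\sl G\aa rding's theory of
hyperbolic polynomials}, Comm.\ Pure Appl.\ Math.\ {\bf 66} (2013), 1102--1128.

\Bib{HL$_2$} F. R. Harvey and H. B. Lawson, Jr., {\sl Determinant majorization
and the work of Guo-Phong-Tong and Abja-Olive}, Calc.\ Var.\ Partial
Differential Equations {\bf 62} (2023), article 153.

\Bib{HL$_3$} F. R. Harvey and H. B. Lawson, Jr., {\sl A definitive determinant
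majorization result for nonlinear operators}, Duke Math.\ J. {\bf 174} (2025),
2749--2763. arXiv:2407.05408.

\Bib{Ph} D. Pham, {\sl Determinant majorization for hyperbolic polynomials on
Euclidean Jordan algebras}, arXiv:2606.16713.

\Bib{RS} Q. I. Rahman and G. Schmeisser, {\sl Analytic Theory of Polynomials},
Oxford University Press, 2002.

\end{document}
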